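\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}{Example}
\newtheorem{defi}[exa]{Definition}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\title{A characterization of Gaussian concentration models\\ with explicit normalizing constants}
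\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider centered Gaussian models whose precision matrix lies in an arbitrary linear space $\Z$ of symmetric matrices. We prove that three properties are equivalent: the normalizing constant of the Diaconis--Ylvisaker prior is given by a Gamma product formula; the maximum likelihood estimate is a rational function of the data; the range of every nonzero matrix of $\Z$ contains the range of a nonzero positive semidefinite matrix of $\Z$. When they hold, we give the formula, its domain of convergence, and the sample size needed for the estimate to exist. A graphical model invariant under a permutation group has these properties if and only if its graph is decomposable, whatever the group. The theorem also covers models that admit no block Cholesky elimination.
\end{abstract}

\section{Introduction}

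\subsection{Motivations and applications}

Let $\Z$ be a $d$-dimensional linear subspace of $\Sym(p)$, the real symmetric $p\times p$ matrices, such that the cone $\Pc=\Z\cap\Sym^+(p)$ of its positive definite elements is nonempty. The family $\{\mathrm N_p(0,K^{-1});\,K\in\Pc\}$ is a linear concentration model. Examples are graphical models, models invariant by symmetry, and the colored RCON and RCOP models of \cite{HL}. Bayes factors for the conjugate prior on $K$ are quotients of values of
\[
I(s,y)=\int_{\Pc}\Det(x)^s e^{-\ip xy}\dd x ,
\]
where $\ip xy=\Tr[xy]$ and $\mathrm dx$ is the corresponding Euclidean measure on $\Z$.

Graczyk, Ishi, Ko{\l}odziejek and Massam \cite[Theorems 8 and 9]{GIKM} evaluated this integral for the space $\Z_\Gamma$ of all symmetric matrices invariant under a permutation group $\Gamma$. Their model selection procedure rests on that evaluation. Our aim is to find all the spaces $\Z$ to which it extends.

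Let $\pi_\Z$ be the orthogonal projection onto $\Z$. Let $\Pc^*$ be the open dual cone, which consists of the $y\in\Z$ with $\ip ey>0$ for all nonzero $e\in\overline\Pc$. For invertible $x\in\Z$ put
\[
\Phi(x)=\pi_\Z(x^{-1}),\qquad H_xu=\pi_\Z(x^{-1}ux^{-1})\quad(u\in\Z),\qquad h(x)=\det H_x .
\]
Thus $\mathrm d\Phi_x=-H_x$. It is classical that $\Phi$ is an analytic diffeomorphism of $\Pc$ onto $\Pc^*=\pi_\Z(\Sym^+(p))$, see \cite{SU,GIK}. Its inverse $\psi$ gives the maximum likelihood estimate (MLE): if $U$ is the scatter matrix of $n$ observations, then $\hat K$ exists if and only if $\pi_\Z(U)\in\Pc^*$, and $\hat K=\psi(\pi_\Z(U)/n)$. As in \cite{GIK}, we set
\[
\Delta(y)=\Det(\psi(y))^{-1},\qquad \varphi(y)=h(\psi(y))^{-1/2}\qquad(y\in\Pc^*).
\]
By Legendre duality, $\psi=\nabla\log\Delta$.

\subsection{Contribution of the paper and relations to previous work}

We say that a linear space $\Z\subset\Sym(p)$ satisfies the \emph{range condition} if
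\begin{equation}\tag{R}
\text{for every nonzero $x\in\Z$ there is a nonzero $e\in\Z$ with $e\succeq0$ and $\ran e\subset\ran x$.}
\end{equation}
In statistical terms, (R) says that the MLE exists for every sample that is not annihilated by a nonzero matrix of $\Z$.

\begin{thm}\label{main}
Let $\Z\subset\Sym(p)$ be any linear space with $\Pc\neq\emptyset$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Z$ satisfies {\rm(R)}.
\item[(ii)] There are integers $k_i\ge1$, $q_i\ge0$, $i=1,\dots,r$, with $\sum k_i=p$ and $\sum(q_i+1)=d$, such that for $s\ge0$ and $y\in\Pc^*$,
\begin{equation}\label{formula}
I(s,y)=\gamma(s)\frac{\varphi(y)}{\Delta(y)^{s}},\qquad
\gamma(s)=(2\pi)^{\frac{d-r}2}\prod_{i=1}^r\frac{\Gamma(k_is+1+q_i/2)}{k_i^{\,k_is+(q_i+1)/2}} .
\end{equation}
\item[(iii)] $I(s,y)=f_1(s)f_2(y)f_3(y)^s$ for $s\ge0$, $y\in\Pc^*$, with some positive functions $f_1,f_2,f_3$.
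\item[(iv)] For every $y$ in some nonempty open subset of $\Pc^*$, the quotient $I(s+1,y)/I(s,y)$ is a rational function of $s$.
\item[(v)] The map $\psi$ is rational, that is, the model has maximum likelihood degree one.
\item[(vi)] For every $y\in\Pc^*$, the likelihood equation $\Phi(x)=y$ has no invertible solution $x\in\Z$ other than $\psi(y)$.
\end{enumerate}
In {\rm(ii)} one may take any list of structure constants given by Definition \ref{constants}.
\end{thm}

The main new results are

\textbf{(a)} formula \eqref{formula} under the sole assumption (R), together with the law of the sufficient statistic and the sample size needed for the MLE (Corollary \ref{law});

\textbf{(b)} the converse: without (R), there is no formula even in the weak senses (iii) and (iv); for RCOP models this singles out the decomposable graphs (Theorem \ref{rcop});

\textbf{(c)} a characterization of the linear concentration models with rational MLE.

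\medskip
\textbf{Ad (a).} The space $\Z_\Gamma$ satisfies (R) with $e=x^2$. The formula of \cite[Theorem 9]{GIKM} is \eqref{formula} with the pairs $(k_i,(j-1)d_i)$, $1\le j\le r_i$, in the notation of that paper. It was extended to RCOP models on homogeneous graphs in \cite{GIK}. The most general earlier result known to us is due to Chojecki, Graczyk, Ishi and Ko{\l}odziejek \cite{CGIK}. They obtain a product formula for Block-Cholesky spaces, which include all decomposable RCOP models, and they describe the corresponding colored graphs, called CER graphs. These evaluations use a generalized Cholesky decomposition. Theorem \ref{main} does not need one, and Examples \ref{five} and \ref{seven} show that this enlarges the class of models. On the other hand, \cite{CGIK} gives efficient algorithms for the structure constants in a subclass, whereas we make no claim about the cost of our recursion.

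\textbf{Ad (b).} Roverato \cite{Ro} conjectured that $I(s,y)\Delta(y)^s/\varphi(y)$ does not depend on $y$ for any uncolored graph. Wong, Moffa and Kuipers \cite{WMK} disproved this for the $4$-cycle. Theorem \ref{rcop} shows that it fails for every nondecomposable graph, and that no permutation symmetry restores it. Formulas of a more complicated kind exist for all uncolored graphs \cite{ULR}.

\textbf{Ad (c).} For uncolored graphs, (v) is equivalent to decomposability \cite[Theorem 4.3]{SU}. In general, (v) means that the restriction of $\Det$ to $\Z$ is a homaloidal polynomial \cite{AGKMS}. The determination of such models is stated as an open problem by Cox, Misra and Semnani \cite{CMS}, and Corollary \ref{trees} proves their conjecture on spanning trees.

The principle that an elementary Fourier transform forces a birational gradient map is due to Etingof, Kazhdan and Polishchuk \cite{EKP}. Our implications from (iii) and (iv) to (v) are instances of it, with a different proof. Like \cite{EKP,KO}, we use the formal stationary phase method. Proposition \ref{rotation} is modelled on the local functional equations of prehomogeneous vector spaces \cite{SS}, although no group acts here. Riesz kernels and localizations of hyperbolic polynomials come from \cite{ABG}; for the Riesz kernel as a projection of a Wishart law, see \cite{KMS}.

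\subsection{Outline of the paper}

We first illustrate Theorem \ref{main} on a small space.

\begin{exa}\label{five}
Let $\Z\subset\Sym(5)$ be the $7$-dimensional space of quadratic forms
\[
(v,\tau)\mapsto v^*Av+2\tau\re(b^\top v)+c\tau^2\quad\text{on }\C^2\oplus\R,
\]
where $A$ is Hermitian, $b\in\R^2$ and $c\in\R$. We write $x=(A,b,c)$.

To check (R), let $x\ne0$. If $\tau=0$ on $\ker x$, take $e=(0,0,1)$. Otherwise $x$ is the form $(v-\tau v_0)^*A(v-\tau v_0)$ for some $v_0$. If $A$ is singular, then $x$ or $-x$ is positive semidefinite. If $A$ is invertible, take $e=(A',0,0)$ with $0\ne A'\succeq0$ and $A'v_0=0$. The structure constants, computed in Section \ref{sec:constants}, give
\[
I(s,y)=(2\pi)^2\,2^{-4s-3}\,\Gamma(s+1)\Gamma(2s+2)^2\,\varphi(y)\Delta(y)^{-s}.
\]

A block Cholesky elimination inside $\Z$ would start from a nonzero matrix $\Pi\succeq0$, the projection onto the first block in some basis, with $x\Pi x\in\Z$ for all $x\in\Z$. There is none. For $x=(0,b,0)$, the upper left block $\Pi_{22}bb^\top$ of $x\Pi x$ has real rank at most one and must be complex linear. Hence $\Pi_{22}=0$ and $\Pi_{12}=0$. The choice $x=(I,0,0)$ shows that $\Pi_{11}$ is complex linear. Finally, $x=(A,b,0)$ gives $A\Pi_{11}b\in\R^2$ for all $A$ and $b$, so $\Pi_{11}=0$.
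\end{exa}

Section \ref{sec:prelim} derives from (R) a fibration of $\Z$ by smaller spaces of the same kind and defines the structure constants. Section \ref{sec:gamma} proves Theorem \ref{main}. We first obtain \eqref{formula} up to a rational function of $s$, deduce that the MLE is rational, and then use this to remove the extra factor. Section \ref{sec:models} treats colored graphs. Three longer proofs are given in the Supplementary material at the end of the paper.

\section{Preliminaries and structure constants}\label{sec:prelim}

\subsection{Notation}

The \emph{index} of a symmetric matrix $x$ is the number of its negative eigenvalues, and $x^+$ is its Moore--Penrose inverse. A \emph{weight} on $\Z$ is a nonzero real polynomial on $\Z$ that divides a power of $\Det$. Congruences $x\mapsto gxg^\top$ preserve (R), ranks, indices and weights. ``Generic'' means outside a proper algebraic subset.

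\subsection{Consequences of the range condition}

In the next two lemmas we do not assume that $\Pc\ne\emptyset$.

\begin{lem}\label{negative}
Let $\Z$ satisfy {\rm(R)} and let $x\in\Z$ have index $\nu\ge1$. There is a nonzero $e\in\Z$, $e\succeq0$, such that $\ran e\subset\ran x$ and the quadratic form $x^+$ is nonpositive on $\ran e$. In particular, $e$ has rank at most $\nu$.
\end{lem}

\begin{proof}
Consider the $v\in\Z$ such that $v\not\succeq0$, $\ran v\subset\ran x$, and $x^+\le v^+$ as forms on $\ran v$. The matrix $x$ is one of them. Take one of minimal rank, and let $e$ be given by (R) applied to $v$. It suffices to show that $v^+\le0$ on $\ran e$.

If not, scale $e$ so that the largest eigenvalue of $e^{1/2}v^+e^{1/2}$ is $1$. Then $v_1=v-e$ is not positive semidefinite and $\ran v_1\subsetneq\ran v$. For $\xi=v_1\eta$ we have
\[
\xi^\top(v_1^+-v^+)\xi=\eta^\top(v_1-v_1v^+v_1)\eta=\eta^\top(e-ev^+e)\eta\ge0 .
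\]
This contradicts the minimality of $v$.
\end{proof}

\begin{lem}\label{definite}
Let $\Z$ satisfy {\rm(R)}. If $h(x)\ne0$ for some invertible $x\in\Z$, then $\Pc\ne\emptyset$.
\end{lem}

\begin{proof}
Since $h$ is a nonzero rational function, we can choose $x$ with $h(x)\ne0$ and with minimal index among invertible elements. Let $0\neq e\in\Z$, $e\succeq0$, and let $x'$ be close to $x$. If $\ip e{\Phi(x')}<0$, then $x'+te$ is singular for some $t>0$, and for slightly larger $t$ it is invertible of smaller index. Hence $\ip e{\Phi(x')}\ge0$. The map $\Phi$ is open at $x$, so $\ip e{x^{-1}}>0$ for every such $e$. By Lemma \ref{negative}, the index of $x$ is $0$.
\end{proof}

\subsection{Determining the structure constants}\label{sec:constants}

Let $\Z$ satisfy (R) and $\Pc\ne\emptyset$. Choose a nonzero $e\in\overline\Pc$ of minimal rank $k$. If $k=p$, then $\overline\Pc$ has no nonzero boundary point, so $\Z=\R e$. Suppose that $k<p$. After a congruence, $e=I_k\oplus0$, and we write
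\[
x=\begin{pmatrix}a&b^\top\\ b&A\end{pmatrix},\qquad M(x)=A^{-1}b\quad\text{if $A$ is invertible}.
\]
For a value $M$ of this map, put
\[
\Lc_M=\{x\in\Z;\ b=AM\},\qquad \F_M=\{A;\ x\in\Lc_M\},\qquad \B_M=\{b-AM;\ x\in\Z\}.
\]
We call $x$ \emph{regular} if $A$ is invertible and $\dim\Lc_{M(x)}$ is as small as possible. A generic $x$ is regular.

\begin{lem}\label{fibration}
\begin{enumerate}
\item[a)] If $A$ is invertible, then $a-b^\top A^{-1}b=t(x)I_k$ for a scalar $t(x)$. Moreover,
\[
\Lc_M=\{te+(M,I)^\top A(M,I);\ t\in\R,\ A\in\F_M\}.
\]
This space is congruent to $\R I_k\oplus\F_M$, and $\F_M$ satisfies {\rm(R)}.
\item[b)] Let $w$ be a weight of degree $q$ in the direction $e$. Then $w=t(x)^qw_1$, where $w_1$ is a polynomial in $(b,A)$. On $\Lc_M$, the polynomial $w_1$ defines a weight $w_M$ on $\F_M$.
\item[c)] Let $M=M(x)$ with $x$ regular. There is a linear space $\T_M$ such that $A\T_M=\B_M$ for all invertible $A\in\F_M$. The function $J_M(A)=\det(A\colon\T_M\to\B_M)$ is a weight on $\F_M$.
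\item[d)] There is a measure $\mu$, carried by the values of $M$ at regular points of $\Pc$, such that for nonnegative or integrable $f$,
\begin{equation}\label{coarea}
\int_\Z f(x)\dd x=\int\!\!\int_{\Lc_M}f(x)\,|J_M(A)|\dd x\,\mu(\mathrm dM).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
a) Let $x\in\Pc$. If $a-b^\top A^{-1}b$ had two distinct eigenvalues, some $x-te$ would have index between $1$ and $k-1$. This contradicts Lemma \ref{negative} and the choice of $e$. The identity is rational, so it holds whenever $A$ is invertible. The description of $\Lc_M$ follows by density. The space $\F_M$ is congruent to the space of all elements of $\Z$ with range in $\ran(M,I)^\top$, so it inherits (R).

b) Let $w\tilde w=\Det^N$. The generic degrees of $w$ and $\tilde w$ in the direction $e$ add up to $kN$. When $A$ is invertible, $\Det(x+\tau e)=(t(x)+\tau)^k\Det A$, so neither degree drops at $x$. Hence $w(x+\tau e)=(t(x)+\tau)^qw_1(x)$ with $w_1=\partial_e^qw/q!$. On $\Lc_M$, this polynomial divides a power of $\Det A$.

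c) The differential of $M$ at $x$ sends a matrix with blocks $a',b',A'$ to $A^{-1}(b'-A'M)$. Its kernel is $\Lc_M$ and its image is $A^{-1}\B_M$. So $M$ has constant rank near a regular $x$, and its local image is a manifold. Let $\T_M$ be the tangent space of this manifold at $M(x)$. Then $A'\T_M=\B_M$ for all $A'\in\F_M$ near $A$. By linearity, $A'\T_M\subset\B_M$ for all $A'\in\F_M$, also after complexification. Thus $J_M$ does not vanish at any invertible complex $A'$, and by the Nullstellensatz it is a weight.

d) The differential above is $A^{-1}$ composed with a map that depends on $M$ only. So the coarea formula gives \eqref{coarea}. For regular $x$, consider the form $A'\mapsto\Tr[(A^{-1}A')^2]$ on $\F_{M(x)}$. It is nondegenerate when $x\in\Pc$, hence for generic $x$. By Lemma \ref{definite}, for such $x$ the space $\F_{M(x)}$ contains a positive definite matrix, so $\Lc_{M(x)}$ contains a regular point of $\Pc$. The remaining values of $M$ are $\mu$-negligible.
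\end{proof}

\begin{defi}\label{constants}
Let $w$ be a weight on $\Z$. A \emph{list of structure constants} $(k_i,q_i)_{i=1}^r$ of $(\Z,w)$ is obtained as follows. Choose $e$ as above. Let $k_1$ be its rank and $q_1$ the degree of $w$ in the direction $e$. If $k_1=p$, stop. Otherwise choose a regular $x\in\Pc$, put $M=M(x)$, and append a list of structure constants of $(\F_M,w_MJ_M)$. A list for $\Z$ is a list for $(\Z,1)$.
\end{defi}

Since $\deg J_M=d-1-\dim\F_M$, induction gives $\sum k_i=p$ and $\sum(q_i+1)=d+\deg w$. In particular, only finitely many lists are possible for given $p$ and $d+\deg w$.

In Example \ref{five}, take $e=(0,0,1)$. For generic $M\in\C^2$, the space $\F_M=\{A;\ AM\in\R^2\}$ has dimension $2$, so it is congruent to $\R I_2\oplus\R I_2$. Also $\B_M=\C^2$, so $J_M$ is the real determinant of $A$. The list is $(1,0),(2,2),(2,2)$.

\section{Gamma integrals and normalizing constants}\label{sec:gamma}

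For every $\Z$, Laplace's method gives
\begin{equation}\label{laplace}
I(s,y)\sim(2\pi)^{d/2}s^{ps+d/2}e^{-ps}\varphi(y)\Delta(y)^{-s}\qquad(s\to+\infty).
\end{equation}
For $s>0$, the function $I(s,\cdot)$ is holomorphic in the tube $\mathbb T=\Pc^*+i\Z$.

\subsection{A functional equation}

To a list of structure constants we attach the function $\gamma$ of \eqref{formula} and
\[
\gamma^*(\sigma)=(2\pi)^{\frac{d-r}2}\prod_{i=1}^r\frac{\Gamma(k_i\sigma-q_i/2)}{k_i^{\,k_i\sigma-(q_i+1)/2}},\qquad
c(s)=\prod_{i=1}^r2\cos\pi\Bigl(k_is+\frac{q_i+1}2\Bigr).
\]
The reflection formula gives $c(s)\gamma(s)\gamma^*(-s)=(2\pi)^d$.

For real $x$ with $p_+$ positive and $p_-$ negative eigenvalues, put $\Det(ix)^s=|\Det x|^se^{i\pi s(p_+-p_-)/2}$. For a complex-valued $\phi\in C_c^\infty(\Sym^+(p))$ and a complex symmetric $x$, put $\hat\phi(x)=\int\phi(S)e^{-\ip xS}\dd S$.

\begin{pro}\label{rotation}
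Let $\Z$ satisfy {\rm(R)}, and let $c$ come from any list for $(\Z,w)$. For $s>0$,
\begin{equation}\label{rot}
\int_\Z\Det(ix)^s|w(x)|\,\hat\phi(-ix)\dd x=c(s)\int_\Pc\Det(x)^s|w(x)|\,\hat\phi(x)\dd x .
\end{equation}
\end{pro}

For $\re\sigma>(p+1)/2$ and $y\in\Pc^*$, define the Riesz kernel
\[
R(\sigma,y)=\frac1{\Gamma_p(\sigma)}\int_{(y+\Z^\perp)\cap\Sym^+(p)}\Det(S)^{\sigma-(p+1)/2}\dd S,
\]
where $\Gamma_p(\sigma)=(2\pi)^{p(p-1)/4}\prod_{j=0}^{p-1}\Gamma(\sigma-j/2)$. The Wishart integral gives
\begin{equation}\label{riesz}
\int_{\Pc^*}R(\sigma,y)e^{-\ip xy}\dd y=\Det(x)^{-\sigma}\qquad(x\in\Pc+i\Z).
\end{equation}
Proposition \ref{rotation} identifies $R(-s,y)$ with a multiple of the continuation of $I(s,y)$. Each of the two functions is easy to bound in a half-plane, and Liouville's theorem leads to the next result.

\begin{pro}\label{weak}
Let $\Z$ satisfy {\rm(R)} and fix a list for $\Z$. There is a function $\rho(s,y)$, rational in $s$ with a denominator independent of $y$, such that $\rho(\infty,y)=1$ and
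\begin{equation}\label{rho}
I(s,y)=\rho(s,y)\gamma(s)\varphi(y)\Delta(y)^{-s},\qquad
R(\sigma,y)=\frac{\rho(-\sigma,y)}{\gamma^*(\sigma)}\varphi(y)\Delta(y)^\sigma .
\end{equation}
In particular, {\rm(i)} implies {\rm(iv)}.
\end{pro}

Both propositions are proved in Section \ref{sup:A}.

\subsection{Rationality of the MLE}

\begin{pro}\label{rational}
Each of {\rm(iii)} and {\rm(iv)} implies {\rm(v)}. Moreover, {\rm(v)} implies {\rm(vi)}, and {\rm(vi)} implies {\rm(i)}.
\end{pro}

\begin{proof}
\emph{Each of {\rm(iii)} and {\rm(iv)} makes $\Delta$ meromorphic in $\mathbb T$.} By \eqref{laplace}, we have $I(s+1,y)/I(s,y)\sim s^p/\Delta(y)$. Under (iii), it follows that $\Delta$ is proportional to $I(1,\cdot)/I(2,\cdot)$.

Assume (iv). For each $m$, consider the set of $y\in\mathbb T$ for which the functions $s^jI(s+1,y)$ and $s^jI(s,y)$, $0\le j\le m$, of $s>0$ are linearly dependent. It is the common zero set of a family of holomorphic determinants. By Baire's theorem, for some $m$ it contains an open subset of $\Pc^*$, so it equals $\mathbb T$. Cramer's rule then gives holomorphic functions $\alpha_j,\beta_j$ on $\mathbb T$, not all zero, with
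\[
\sum_j\alpha_j(y)s^j\,I(s+1,y)=\sum_j\beta_j(y)s^j\,I(s,y).
\]
If $l$ is the largest index with $\alpha_l\not\equiv0$, then $\Delta=\alpha_l/\beta_{l+p}$.

\emph{If $\Delta$ is meromorphic in $\mathbb T$, then {\rm(v)} holds.} The map $\psi=\nabla\log\Delta$ is meromorphic in $\mathbb T$. Inversion preserves positive definiteness of the real part, so $\Phi$ maps $\Pc+i\Z$ into $\mathbb T$. The identities $\Phi\circ\psi=\mathrm{id}$ and $\psi\circ\Phi=\mathrm{id}$ extend to these tubes. Put $\psi_\pm(y)=\mp i\psi(\mp iy)$ on $\Z\pm i\Pc^*$. By homogeneity, $\Phi\circ\psi_\pm=\mathrm{id}$, and $\psi_\pm\circ\Phi=\mathrm{id}$ on $\Z\mp i\Pc$.

Over the complement of a suitable hypersurface $E\subset\Z_\C$, defined over $\R$, the dominant rational map $\Phi$ is a connected unramified covering with $N$ sheets. Let $y\notin E$ be real and suppose that it has a real preimage $x$. Near $y$, the sheet through $x$ agrees with both $\psi_+$ and $\psi_-$. So $y$ has at most one real preimage. A point of $\Pc^*\setminus E$ has exactly one, and nonreal preimages come in conjugate pairs. Therefore $N$ is odd, and every real $y\notin E$ has a real preimage.

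It follows that on a complex line $L=y_0+\C y_1$, with $y_0\in\Z$ and $y_1\in\Pc^*$ generic, the maps $\psi_+$ and $\psi_-$ glue to a section of the covering over $L\setminus E$. By Zariski's theorem \cite{Za}, $\pi_1(L\setminus E)\to\pi_1(\Z_\C\setminus E)$ is onto for a generic line. The covering is thus connected over $L\setminus E$. Hence $N=1$ and $\psi$ is rational.

\emph{{\rm(v)} implies {\rm(vi)}.} Let $x$ be invertible with $\Phi(x)\in\Pc^*$. Generic points $x'$ near $x$ satisfy $x'=\psi(\Phi(x'))\in\Pc$. So $x\in\overline\Pc$, and $x\in\Pc$ by invertibility.

\emph{{\rm(vi)} implies {\rm(i)}.} Suppose that (R) fails for $v$; in particular $v\not\succeq0$. Fix $x_*\in\Pc$. As $t\to+\infty$, the inverse of $x_*+tv$ converges to a matrix $S\succeq0$ with $\ker S=\ran v$. No nonzero $e\in\overline\Pc$ has range in $\ker S$, so $\pi_\Z(S)\in\Pc^*$. For large $t$ we get $\Phi(x_*+tv)\in\Pc^*$ and $x_*+tv\notin\Pc$, contrary to (vi).
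\end{proof}

\subsection{The Gamma integral on $\Pc$}

Let $\Theta$ and $\alpha$ be analytic germs at a nondegenerate critical point of $\Theta$, at which $\alpha\ne0$. Laplace's expansion of $\int\alpha e^{\sigma\Theta}$ is its leading term times a formal series $1+c_1\sigma^{-1}+c_2\sigma^{-2}+\cdots$, which we call the \emph{normalized series}. The $c_j$ are universal polynomials in the inverse Hessian of $\Theta$ and the derivatives of $\Theta$ and $\log\alpha$ at the critical point \cite[Theorems 7.7.5 and 7.7.6]{Ho}. The expansion is compatible with changes of variables and with iterated integration. These rules are algebraic identities between Taylor coefficients, so they also hold for complex germs.

For $x\in\Pc$ and a weight $w$, let $\K_w(x)$ be the normalized series of
\begin{equation}\label{dual}
\int\Delta(y)^\sigma\varphi(y)|w(\psi(y))|^{1/2}e^{-\sigma\ip xy}\dd y
=\int\Det(v)^{-\sigma}|w(v)h(v)|^{1/2}e^{-\sigma\Tr[xv^{-1}]}\dd v
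\end{equation}
at the critical point $y=\Phi(x)$, that is, $v=x$. Let $\mathcal S_{k,q}$ be the normalized series of
\[
\int_0^\infty\tau^{-k\sigma+q/2-1}e^{-k\sigma/\tau}\dd\tau=(k\sigma)^{-k\sigma+q/2}\,\Gamma(k\sigma-q/2).
\]
The following result is proved in Section \ref{sup:B}.

\begin{pro}\label{series}
Let $\Z$ satisfy {\rm(R)}. For every list for $(\Z,w)$ and every $x\in\Pc$, we have $\K_w(x)=\prod_i\mathcal S_{k_i,q_i}$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (iii). In view of Propositions \ref{weak} and \ref{rational}, it remains to prove that $\rho\equiv1$ under (R). If not, then $\rho(-\sigma,y)=1+\rho_j(y)\sigma^{-j}+O(\sigma^{-j-1})$ locally uniformly in $y$, for some $j\ge1$ and some continuous $\rho_j\not\equiv0$.

Fix $x\in\Pc$. By \eqref{riesz}, the function $\Det(\sigma x)^\sigma R(\sigma,y)e^{-\sigma\ip xy}$ is a probability density in $y$, with Laplace transform $(\Det x/\Det(x+\theta/\sigma))^\sigma$. By Chernoff's bound, its mass outside any neighborhood of $\Phi(x)$ is exponentially small. Insert \eqref{rho} and apply Laplace's method to the integral and Stirling's formula to $\gamma^*$. The powers of $\sigma$ cancel, and for a constant $C$ we obtain
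\[
1=C\,\frac{\K_1(x)+\rho_j(\Phi(x))\sigma^{-j}}{\prod_i\mathcal S_{k_i,q_i}}+O(\sigma^{-j-1}).
\]
Proposition \ref{series} gives $C=1$ and $\rho_j(\Phi(x))=0$ for all $x\in\Pc$, a contradiction.
\end{proof}

\subsection{The conjugate prior and the law of the MLE}

\begin{cor}\label{law}
Let $\Z$ satisfy {\rm(R)}.
\begin{enumerate}
\item[a)] For $y\in\Pc^*$, the integral $I(s,y)$ converges if and only if $s>-\min_i(q_i+2)/(2k_i)$, and then \eqref{formula} holds.
\item[b)] For $x\in\Pc$, the integral below converges if and only if $\sigma>\max_iq_i/(2k_i)$, and then
\[
\int_{\Pc^*}\Delta(y)^\sigma e^{-\ip xy}\varphi(y)\dd y=\gamma^*(\sigma)\Det(x)^{-\sigma}.
\]
\item[c)] Let $U$ be the scatter matrix of $n$ independent observations from $\mathrm N_p(0,K^{-1})$, $K\in\Pc$. If $n\le\max_iq_i/k_i$, the MLE exists with probability zero. Otherwise it exists almost surely, and $\pi_\Z(U)$ has the density
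\[
\frac{\Det(K/2)^{n/2}}{\gamma^*(n/2)}\,\Delta(y)^{n/2}e^{-\ip Ky/2}\varphi(y)\mathbf 1_{\Pc^*}(y).
\]
\end{enumerate}
\end{cor}

\begin{proof}
The formulas in a) and b) hold for large $s$ and $\sigma$ by \eqref{riesz} and \eqref{rho}. As functions of the exponent, both integrals are Laplace transforms of positive measures. By Landau's theorem, the abscissa of convergence is the rightmost real singularity. It is a pole, so the integral diverges there.

The density in c) follows from b) by comparing Laplace transforms. Let $n\le\max_iq_i/k_i$, and let $\mathcal R$ be the positive measure on $\Z$ with Laplace transform $\Det(x)^{-n/2}$. It is equivalent to the law of $\pi_\Z(U)$. By \eqref{parseval} and \eqref{continuation} in Section \ref{sup:A}, its restriction to $\Pc^*$ has the density $\varphi\Delta^{n/2}/\gamma^*(n/2)$. The divergence in b) forces $1/\gamma^*(n/2)=0$, so $\mathcal R(\Pc^*)=0$.
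\end{proof}

\section{Model selection in colored models}\label{sec:models}

The Diaconis--Ylvisaker prior with hyperparameters $(\delta,D)$ has the normalizing constant $I((\delta-2)/2,\pi_\Z(D)/2)$. Hence \eqref{formula} gives exact Bayes factors between any two models that satisfy (R). We now determine which RCOP models do.

Let $G$ be a graph on $V=\{1,\dots,p\}$ and let $\Gamma$ be a subgroup of $\mathrm{Aut}(G)$. Let $\Z_G^\Gamma$ be the space of $\Gamma$-invariant symmetric matrices with $x_{ij}=0$ for distinct nonadjacent $i,j$.

\begin{thm}\label{rcop}
The space $\Z_G^\Gamma$ satisfies the conditions of Theorem \ref{main} if and only if $G$ is decomposable.
\end{thm}

\begin{proof}
Let $G$ be decomposable and $0\ne x\in\Z_G^\Gamma$. Let $v$ be the first nonzero column of $x$ in a perfect elimination ordering. Its support is a complete set of vertices, and $\ran x$ is $\Gamma$-invariant. So the average of $vv^\top$ over $\Gamma$ verifies (R).

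Conversely, assume (R). For a set $C$ of vertices, let $\partial C$ be the set of its neighbors outside $C$. Call $W\subset V$ \emph{admissible} if it is $\Gamma$-invariant, the induced graph $G[W]$ is decomposable, and $\partial C$ is complete for every connected component $C$ of $G[V\setminus W]$. The empty set is admissible. It suffices to enlarge any admissible $W\ne V$.

Take a component $C$, and let $C=C_1,\dots,C_\nu$ be its distinct images under $\Gamma$. Let $L_l$ be the Laplacian of $G[C_l]$ and put $A=\bigoplus_l(L_l-\ep I)$ for a small $\ep>0$. Let $B$ be the adjacency matrix between $\bigcup_lC_l$ and $W$, and put $Q=(A^{-1}B,I)$. The matrix $x=Q^\top AQ$, padded with zeros, belongs to $\Z_G^\Gamma$ because each $\partial C_l$ is complete. Its index is $\nu$.

Lemma \ref{negative} gives $e=Q^\top A'Q\in\Z_G^\Gamma$ with $0\ne A'\succeq0$ of rank at most $\nu$. The matrix $A'$ is block diagonal and $\Gamma$-invariant, so each of its blocks has rank one. We may write the block on $C$ as $vv^\top$ with $|v|=1$. The sign condition in Lemma \ref{negative} reads $v^\top(L_1-\ep I)^{-1}v\le0$.

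Let $u$ be the positive constant unit vector on $C$. The matrix $(L_1-\ep I)^{-1}+\ep^{-1}uu^\top$ converges, as $\ep\to0$, to a matrix that is positive definite on $u^\perp$. Hence $|v^\top u|\ge c_0\sqrt\ep$ for a constant $c_0>0$. For $j\in\partial C$, the part $B_j$ of the $j$th column of $B$ on $C$ satisfies $u^\top B_j>0$. So, for small $\ep$,
\[
v^\top(L_1-\ep I)^{-1}B_j=-\ep^{-1}(v^\top u)(u^\top B_j)+O(1)\ne0 .
\]
The entry $e_{ij}$, $i\in C$, is this number times $v_i$. Thus the support $S$ of $v$ is complete and is joined to every vertex of $\partial C$.

Add to $W$ all $i\in\bigcup_lC_l$ with $e_{ii}\ne0$, that is, $S$ and its images. The resulting set $W'$ is invariant. The new vertices are simplicial in $G[W']$, so $G[W']$ is decomposable. A component of $G[V\setminus W']$ inside $C$ has its neighbors in the complete set $S\cup\partial C$. The same holds in each $C_l$, and the other components are unchanged. So $W'$ is admissible.
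\end{proof}

Among general colored graphs, (R) holds for models that are not CER in the sense of \cite{CGIK}.

\begin{exa}\label{seven}
Color the complete graph on seven vertices by requiring that the block of $K$ on $\{1,\dots,6\}$ be invariant under $(1,2,3)(4,5,6)$, and that $K_{27}=K_{37}$ and $K_{57}=K_{67}$. On each of the two triples, use the basis
\[
(1,1,1)/\sqrt3,\qquad(2,-1,-1)/\sqrt6,\qquad(0,1,-1)/\sqrt2 .
\]
The space becomes the sum of $\Sym(3)$ and the space of Example \ref{five}, which overlap in the coordinate $7$. If a matrix has a nonzero column $v$ at one of the two other coordinates of $\Sym(3)$, then $vv^\top$ verifies (R). Otherwise Example \ref{five} applies. Definition \ref{constants} gives the list $(1,0),(1,1),(1,2),(2,2),(2,2)$.

The $2$-path regularity required of CER graphs fails for every ordering of the vertex classes. If $\{7\}$ comes first, the vertices $1$ and $2$ have the same color but are joined to $7$ by different colors. If $\{1,2,3\}$ comes first, consider the edges $\{5,7\}$ and $\{6,7\}$, which have the same color. The only $2$-paths between their ends that use the color of $\{1,7\}$ contain $\{1,5\}$ and $\{1,6\}$ respectively, and these have different colors. The case of $\{4,5,6\}$ is symmetric.
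\end{exa}

We close with \cite[Conjecture 2.17]{CMS}.

\begin{cor}\label{trees}
The spanning tree polynomial of a connected graph is homaloidal if and only if the graph is decomposable.
\end{cor}

\begin{proof}
Sufficiency is known, see \cite{CMS}. By the matrix-tree theorem, the polynomial is proportional to $\Det$ on the space of weighted Laplacians restricted to $\mathbf 1^\perp$. Suppose that there is a chordless cycle of length at least $4$. Give its edges nonzero weights $w_i$ with $\sum1/w_i=0$, exactly two of them negative, and give all other edges weight zero. The Laplacian $x$ is indefinite. Its kernel contains the coordinate vectors off the cycle and a vector with increments $1/w_i$ along the cycle. Any Laplacian of the graph that kills these vectors is a multiple of $x$. So (R) fails, and so does (v).
\end{proof}

\appendix
\section*{Supplementary material}

\section{Proofs of Propositions \ref{rotation} and \ref{weak}}\label{sup:A}

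Integration by parts shows that $\hat\phi(x)=O((1+|x|)^{-N})$ for every $N$, uniformly on $\re x\succeq0$. This justifies the changes of contour and of the order of integration below.

\begin{proof}[Proof of Proposition \ref{rotation}]
The statement is invariant under congruence, and we use induction on $p$. Let first $\Z=\R I_k$ and $w=t^q$. Rotate each of the half-lines $\{-it;\ \pm t>0\}$ onto the positive real axis. This produces the factors $e^{\pm i\pi(2ks+q+1)/2}$, whose sum is $c(s)$.

In general, let $e$ be the matrix chosen in the first step of the given list. Let $x\in\Pc$ be regular and $M=M(x)$. Identify $\Lc_M$ with $\R I_k\oplus\F_M$, so that $wJ_M=t^q\cdot(w_MJ_M)(A)$. If one of the two blocks is fixed at a complex value, then $\hat\phi$ is a function of the same type in the other block. We may therefore apply the induction hypothesis in $A$ and the one-dimensional case in $t$. This gives
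\begin{equation}\label{fibre}
\int_{\Lc_M}\Det(iv)^s|wJ_M|\,\hat\phi(-iv)\dd v=c_x(s)\int_{\Lc_M\cap\Pc}\Det(v)^s|wJ_M|\,\hat\phi(v)\dd v,
\end{equation}
where $c_x$ comes from any list that starts with the choices $e$ and $x$. Only finitely many functions $c_x$ can occur.

We claim that $c_x$ does not depend on $x$. Join two regular points of $\Pc$ by a segment. Apart from finitely many points of the segment, the orthogonal projection $\Pi_x$ onto $\Lc_{M(x)}$ is a rational function of the parameter. So is the polynomial $(wJ_{M(x)})\circ\Pi_x$, up to a scalar factor. The projection is bounded, so it extends continuously to the whole segment. The absolute value of the polynomial, normalized to have maximum $1$ on the unit sphere, extends continuously as well. At each point $x$ of the segment, the range of $\Pi_x$ contains $x\in\Pc$.

Fix $s>0$ and a nonzero $\phi\ge0$. Both integrals in \eqref{fibre}, so normalized, extend continuously to the segment, and the second one stays positive. Their quotient is continuous and takes finitely many values, so it is constant. This proves the claim. Integrating \eqref{fibre} by means of \eqref{coarea} gives \eqref{rot}.
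\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
\emph{Continuation.} By Bernstein's theorem \cite{Be}, there are a nonzero polynomial $b(s)$ and a differential operator $L(s)$ on $\Z$, with coefficients polynomial in $(s,x)$, such that $L(s)\Det^{s+1}=b(s)\Det^s$. Iterate this identity $N$ times and integrate by parts for large $\re s$. We obtain polynomials $b_N\ne0$ and $Q_N$ with
\begin{equation}\label{bern}
b_N(s)I(s,y)=\int_\Pc\Det(x)^{s+N}Q_N(s,x,y)e^{-\ip xy}\dd x .
\end{equation}
So $I(s,y)$ is meromorphic in $s\in\C$, with Laurent coefficients continuous in $y$.

Let $\phi_\Z(y)=\int_{y+\Z^\perp}\phi$. A partition of unity shows that every function in $C_c^\infty(\Pc^*)$ has this form. For $x_*\in\Pc$ put
\[
\Lambda(s)=(2\pi)^{-d}\int_\Z\Det(x_*+ix)^s\,\hat\phi(-x_*-ix)\dd x .
\]
This is an entire function, and by Cauchy's theorem it does not depend on $x_*$. If a measure $\mathcal R$ on $\Z$ has the Laplace transform $\Det^{-\sigma}$ on $\Pc$, then Fourier inversion gives
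\begin{equation}\label{parseval}
\Lambda(-\sigma)=\int\phi_\Z\dd\mathcal R .
\end{equation}
For $s>0$, let $x_*\to0$ and apply \eqref{rot} with $w=1$. We get
\begin{equation}\label{continuation}
\Lambda(s)=(2\pi)^{-d}\int_{\Pc^*}c(s)I(s,y)\phi_\Z(y)\dd y,
\end{equation}
and this extends to all $s$. As $\phi_\Z$ is arbitrary, $c(s)I(s,y)$ is entire for each $y$. By \eqref{riesz} and \eqref{parseval}, it equals $(2\pi)^dR(-s,y)$ when $\re s<-(p+1)/2$.

Define $\rho$ by the first equality in \eqref{rho}. Then
\[
\rho(s,y)=(2\pi)^{-d}c(s)I(s,y)\,\gamma^*(-s)\,\Delta(y)^s/\varphi(y),
\]
which gives the second equality. The poles of $\rho$ are among those of $\gamma^*(-s)$, and $\rho$ is holomorphic for $\re s>0$. Only finitely many poles remain. So $\beta(s)\rho(s,y)$ is entire for a nonzero polynomial $\beta$ independent of $y$.

\emph{Growth.} Fix $y$ and an integer $N>(p+1)/2$. The inequality of arithmetic and geometric means gives
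\[
\Det x\le(\ip xy/p)^p/\Delta(y)\quad(x\in\Pc),\qquad \Det S\le\Delta(y)\quad(S\succ0,\ \pi_\Z(S)=y).
\]
Let $\re s\ge-N$. Split $Q_N$ into homogeneous parts in $x$ and integrate along rays in \eqref{bern}. The first inequality bounds $|b_N(s)I(s,y)\Delta(y)^s|$ by a finite sum of terms $C(1+|s|)^C|p^{-ps}\Gamma(ps+j)|$. By Stirling's formula, $\rho$ has polynomial growth in this half-plane.

Let $\re\sigma\ge N$. The domain of integration in $R(\sigma,y)$ is bounded, so the second inequality gives $|R(\sigma,y)\Delta(y)^{-\sigma}|\le C/|\Gamma_p(\sigma)|$. Since $\gamma^*(\sigma)/\Gamma_p(\sigma)$ has polynomial growth, so has $\rho(-\sigma,y)$.

By Liouville's theorem, $\beta\rho$ is a polynomial in $s$. Finally, \eqref{laplace} and Stirling's formula give $\rho(\infty,y)=1$.
\end{proof}

\section{Proof of Proposition \ref{series}}\label{sup:B}

Throughout, $\Z$ satisfies (R). We show that the coefficients of $\K_w$ are constant along the lines $x+\R e$, and then compute them at the boundary of $\Pc$.

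\subsection{The factors of $\Delta$}

By Propositions \ref{weak} and \ref{rational}, $\Phi$ is birational. Write $\Delta=C\prod_jg_j^{m_j}$ with distinct irreducible homogeneous polynomials $g_j$ and nonzero integers $m_j$. Put $g=\prod_jg_j$.

\begin{lem}\label{hyperbolic}
For $y\in\Z$ and $y_1\in\Pc^*$, we have $g(y_1)\ne0$, and all the roots of $z\mapsto g(y+zy_1)$ are real. The functions $\varphi^2$ and $w\circ\psi$ are constant multiples of products of integer powers of the $g_j$.
\end{lem}

\begin{proof}
The function $\beta(s)I(s,y)\Delta(y)^s/\gamma(s)$ is a polynomial in $s$ of fixed degree. By interpolation at positive integers $s$, its coefficients extend meromorphically to $\mathbb T$. So for an irrational $s>0$, the function $\Delta^s$ extends to a meromorphic function on $\mathbb T$. Its order along $\{g_j=0\}\cap\mathbb T$ would be $sm_j$, which is not an integer. Hence $g$ has no zero in $\mathbb T$, and the first assertion follows by homogeneity.

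At a complex point where $g\ne0$, the map $\psi=\nabla\log\Delta$ is regular, $\Det\psi=1/\Delta\ne0$, and $\Phi\circ\psi=\mathrm{id}$. So $h\circ\psi$ and $w\circ\psi$ have neither zeros nor poles there.
\end{proof}

\subsection{Absence of poles}

Let $e$ be as in Section \ref{sec:constants}, with $k<p$, and let $x\in\Pc$. After a congruence that fixes $e$, we may assume that $M(x)=0$. The line $x+\R e$ then consists of the points $x_t=tI_k\oplus A_0$, with $A_0\succ0$. Differentiating Lemma \ref{fibration} a) at $x$ shows that the block $a$ is scalar for every element of $\Z$. For an element $v$ with blocks $a,b,A$, we have
\begin{equation}\label{hessian}
\ip{H_{x_t}v}v=t^{-2}\Tr[a^2]+2t^{-1}\Tr[b^\top A_0^{-1}b]+\Tr[(A_0^{-1}A)^2].
\end{equation}
Now $\Z=\R e\oplus\{a=0\}$. On $\{a=0\}$, the last two traces are positive semidefinite forms with a positive definite sum, so they can be diagonalized simultaneously. Consequently, the zeros $t\ne0$ of $h(x_t)$ are real. At each of them, the order of vanishing equals $\dim\ker H_{x_t}$, and the form $\partial_eH$ is definite on this kernel.

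By the right side of \eqref{dual}, the coefficients of $\K_w$ are rational functions on $\Z$. They are regular at the invertible points where $h\ne0$.

\begin{lem}\label{nopole}
For generic $x\in\Pc$, the coefficients of $\K_w(x_t)$ have no poles in $t\in\C\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $x^\circ=x_t$, $t\ne0$, be a zero of $h$, and put $\kappa=\dim\ker H_{x^\circ}$. Since the line is generic, $x^\circ$ is a generic point of a component $\D$ of $\{h=0\}$, and the line crosses $\D$ transversally. Near the real point $x^\circ$, the set $\D$ is thus a smooth real hypersurface. Along it, $H$ has corank $\kappa$, the function $h$ vanishes to order $\kappa$, and the multiplicity $\mu_j$ of $g_j$ at the image under $\Phi$ is constant. Put $y^\circ=\Phi(x^\circ)$. Then $g(y^\circ)=0$, for otherwise $\psi$ would be a local inverse of $\Phi$ at $x^\circ$.

\emph{Step 1: $\ker H$ is tangent to $\D$.} If $\kappa=1$ and the kernel were transversal, $\Phi$ would have a fold and would be locally two-to-one. This is impossible for a birational map.

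Let $\kappa\ge2$, and let $\lambda$ be the linear form that vanishes on the tangent space $T\D$ and satisfies $\lambda(e)=1$. As the corank is constant on $\D$, we have $\partial_uH=\lambda(u)\partial_eH$ as forms on $\ker H$, for every $u\in\Z$. The third derivative of $\log\Det$ is symmetric and $\partial_eH$ is nondegenerate on $\ker H$. So $\lambda(u)v=\lambda(v)u$ for $u,v\in\ker H$, and $\lambda$ vanishes on $\ker H$.

\emph{Step 2: $\Phi$ is locally a blow-up.} By Step 1, $\Phi$ maps a neighborhood of $x^\circ$ in $\D$ onto a real analytic manifold $Y$ of codimension $\kappa+1$. Parametrize it as $Y(\eta)$, with $Y(0)=y^\circ$. Choose $x_*\in\Pc$ not tangent to $\D$, and put $y_1=H_{x^\circ}x_*$. Then $y_1\in\Pc^*$ and $y_1$ is not tangent to $Y$. Complete $TY\oplus\R y_1$ by analytic vector fields $v_1,\dots,v_\kappa$, and use the coordinates
\[
y=Y(\eta)+zy_1+\sum_{l=1}^\kappa\xi_lv_l(\eta).
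\]
As functions of $x'$, through $y=\Phi(x')$, the coordinate $z$ vanishes simply on $\D$ and $\xi$ vanishes on $\D$. So $u=\xi/z$ is analytic, and $u(x^\circ)=0$. The Jacobian of $x'\mapsto(z,u,\eta)$ is a nonvanishing multiple of $h/z^\kappa$. Hence $(z,u,\eta)$ are local coordinates at $x^\circ$.

\emph{Step 3: the cone $\mathcal C=\Pc^*+T_{y^\circ}Y$ is an open half-space.} For $\theta\in\Z$ and $y_2\in\Pc^*$, write
\begin{equation}\label{roots}
g(y^\circ+\ep\theta+zy_2)=g(y_2)\prod_i(z-z_i(\ep)).
\end{equation}
By Lemma \ref{hyperbolic}, the Puiseux series $z_i(\ep)$ are real for both signs of $\ep$. So they are power series. The homogeneous part $g^\circ$ of lowest degree of $g$ at $y^\circ$ therefore satisfies
\begin{equation}\label{leading}
g^\circ(\theta+zy_2)=C\prod_{i:\,z_i(0)=0}(z-z_i'(0)),\qquad C\ne0 .
\end{equation}
In particular, $g^\circ$ has no zero in $\Pc^*$. It is invariant under translations by $T_{y^\circ}Y$, because the multiplicity of $g$ is constant on $Y$. So $g^\circ$ has no zero in $\pm\mathcal C$. It has positive degree, so $0\notin\mathcal C$.

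For $\theta$ near $y_1$, Step 2 shows that the limit $x(\theta)=\lim_{\ep\to0}\psi(y^\circ+\ep\theta)$ exists and is invertible, and that
\[
\ran H_{x(\theta)}\subset T_{y^\circ}Y+\R\theta .
\]
The Laurent coefficients of $\psi(y^\circ+\ep\theta)$ in $\ep$ are rational in $\theta$. So these three statements hold for generic $\theta\in\Z$. But $H_{x(\theta)}x_*$ is the projection of a positive definite matrix, so it lies in $\Pc^*$. Hence a generic $\theta$ belongs to $\mathcal C\cup-\mathcal C$. An open convex cone with this property that does not contain $0$ is a half-space.

\emph{Step 4: the shape of the $g_j$.} Write $\mathcal C=\{\ell>0\}$ with $\ell(y_1)=1$. Take $y_2=y_1$ and $\theta\in\ker\ell$. Then $\theta+zy_1\in\pm\mathcal C$ for real $z\ne0$, so all the real numbers $z_i'(0)$ in \eqref{leading} vanish. Thus $g^\circ$ is a multiple of a power of $\ell$, and every root in \eqref{roots} that vanishes at $\ep=0$ is $O(\ep^2)$.

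The same holds at every point $Y(\eta)$ near $y^\circ$, with a form $\ell_\eta$ that is analytic in $\eta$. Choose the fields $v_l(\eta)$ in $\ker\ell_\eta$. The roots of $g_j$ are among those of $g$. So $g_j$ contains only monomials $z^a\xi^b$ with $2a+|b|\ge2\mu_j$, and the coefficient of $z^{\mu_j}$ is not zero. Substitute
\[
z=\zeta^2,\qquad\xi=\zeta\omega .
\]
Then $g_j/z^{\mu_j}$ is a nonvanishing analytic function of $(\zeta,\omega,\eta)$ near $0$. It is \emph{even}, that is, invariant under $(\zeta,\omega)\mapsto(-\zeta,-\omega)$.

The functions $\Det$ and $w$ do not vanish at $x^\circ$, while $h$ vanishes to order $\kappa$. By Lemma \ref{hyperbolic}, it follows that $\Delta$, $w\circ\psi$ and $z^\kappa\varphi^2$ are even nonvanishing analytic functions of $(\zeta,\omega,\eta)$.

Let $Q(\omega)$ be the quadratic part of $\log\Delta$ in $\omega$ at $\zeta=0$, $\eta=0$. We claim that $Q$ is nondegenerate. Since $\omega=\zeta u$, we have
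\[
\log\Delta=\Theta_0(\eta)+z\Psi(u,\eta)+O(z^2),
\]
where $\Psi(\cdot,0)$ is $Q$ plus an affine function. At $z=0$, $\eta=0$, the point $x'=\nabla\log\Delta$ has the components $\Psi-u\cdot\partial_u\Psi$, $\partial_u\Psi$ and $\nabla\Theta_0(0)$ in the basis dual to $(\partial_z,\partial_\xi,\partial_\eta)$. So the derivative of $x'$ in $u$ at $u=0$ vanishes on the kernel of $Q$. By Step 2 this derivative is injective, which proves the claim.

\emph{Step 5: Laplace's expansion.} Let $x'$ approach $x^\circ$ along the line, from the side where $z>0$. Write the left side of \eqref{dual}, at $x'$, in the variables $(z,\omega,\eta)$. The factor $z^{\kappa/2}$ in $\mathrm d\xi=z^{\kappa/2}\mathrm d\omega$ cancels the singularity of $\varphi$. So the phase $\log\Delta(y)-\ip{x'}y$ and the amplitude are even analytic functions of $(\zeta,\omega,\eta,x')$, and the amplitude does not vanish.

At $(\zeta,\eta,x')=(0,0,x^\circ)$, the phase has the nondegenerate critical point $\omega=0$. The critical point $\Phi(x')$ of the full integral has $\omega=\zeta u\to0$. We may therefore expand first in $\omega$. The results are analytic and even in $\zeta$, hence analytic in $z$. Up to a power of $\sigma$, there remains the formal integral
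\[
\int e^{\sigma\Theta_1}(\alpha_0+\alpha_1\sigma^{-1}+\cdots)\dd z\dd\eta,
\]
where $\Theta_1$ and the $\alpha_j$ are analytic in $(z,\eta,x')$ near $(0,0,x^\circ)$, and $\alpha_0\ne0$.

Since $\varphi^2=\det(-\nabla^2\log\Delta)$, the square of the leading coefficient of \eqref{dual} is a constant multiple of $w(x')$. So the Hessian determinant of $\Theta_1$ at its critical point is a constant multiple of $\alpha_0^2/w(x')$, and it stays away from zero. Hence every coefficient of $\K_w(x')$ stays bounded as $x'\to x^\circ$. Being rational on the line, it has no pole at $x^\circ$.
\end{proof}

\subsection{Passage to the boundary}

\begin{proof}[Proof of Proposition \ref{series}]
We use induction on $p$. If $\Z=\R e$, the assertion is the definition of $\mathcal S_{k,q}$. Otherwise, let $e$ be the matrix chosen in the first step of the list.

Each coefficient of $\K_w$ is bounded on $\Pc$. Indeed, by the right side of \eqref{dual}, the series is invariant under simultaneous congruence of $(\Z,w,x)$, so we may take $x=I_p$. The $d$-dimensional spaces containing $I_p$ form a compact set, on which the Hessian at $I_p$ is the trace inner product. The derivatives of $\log|w|$ at $I_p$ are bounded in terms of $\deg w$, because $w(I_p+\tau v)/w(I_p)$ is a product of factors $1+\tau\lambda$, where each $\lambda$ is an eigenvalue of $v$.

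For generic $x$, each coefficient of $\K_w(x_t)$ is a Laurent polynomial in $t$ by Lemma \ref{nopole}. It is bounded on $(0,\infty)$, so it is constant. By continuity, $\K_w(x_t)$ is independent of $t>0$ for every $x\in\Pc$.

Take the regular point $x$ used in the list, normalized so that $M=M(x)=0$, and let $t\to0$. Apply the congruence by $t^{-1/2}I_k\oplus I$, which sends $x_t$ to $x_1=I_k\oplus A_0$. The space $\Z$ is spanned by $e$, by $0\oplus\F_M$, and by matrices with blocks $(0,b,\alpha(b))$, where $b\in\B_M$ and $\alpha$ is linear. The congruence replaces $\alpha$ by $\sqrt t\,\alpha$. So the transformed spaces converge to
\[
\Z^0=\left\{\begin{pmatrix}aI_k&b^\top\\ b&A\end{pmatrix};\ a\in\R,\ b\in\B_M,\ A\in\F_M\right\}.
\]
Schur complements remain scalar in the limit. By Lemma \ref{fibration} c), the positive definite elements of $\Z^0$ are
\[
v=\tau e+(T,I)^\top A(T,I),\qquad\tau>0,\quad T\in\T_M,\quad A\in\F_M,\ A\succ0 .
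\]
By Lemma \ref{fibration} b), the transformed weights, divided by $t^q$, converge to $\tau^qw_M(A)$. Hence $\K_w(x)$ is the normalized series of the right side of \eqref{dual} for $\Z^0$, this weight and the point $x_1$.

Let $m=\dim\T_M$. Translations of $T$ are induced by unipotent congruences that preserve $\Z^0$. So the function $h$ of $\Z^0$ does not depend on $T$, and \eqref{hessian} computes it at $T=0$. Up to constant factors,
\[
h(v)=\frac{\tau^{-2-m}h_{\F_M}(A)}{|J_M(A)|},\qquad \mathrm dv=|J_M(A)|\dd\tau\dd T\dd A .
\]
Moreover,
\[
\Det v=\tau^k\Det A,\qquad \Tr[x_1v^{-1}]=\frac{k+\Tr[T^\top A_0T]}\tau+\Tr[A_0A^{-1}].
\]
After the substitution $T=\sqrt\tau\,T'$, the integral is a product of three integrals. The first defines $\mathcal S_{k,q}$. The second is a Gaussian integral in $T'$, with normalized series $1$. The third is \eqref{dual} for $(\F_M,w_MJ_M)$ at $A_0$, to which the induction hypothesis applies.

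This proves the formula at $x$. At any other regular point of $\Pc$, the same argument gives one of finitely many series. The coefficients are continuous on the connected set $\Pc$, so the formula holds everywhere.
\end{proof}

\end{document}
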